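\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amscd,amssymb}
\usepackage[margin=2.0cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Putnam's homology and the Pullback Lemma for arbitrary Smale spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Smale space has an s/u-bijective pair, so that Putnam's homology theory is defined without any recurrence hypothesis. We then remove the non-wandering, surjectivity and conjugacy hypotheses from the Pullback Lemma of Deeley, Killough and Whittaker. For every commuting square of s-bijective and u-bijective maps, the two composite maps on homology differ by an explicit term, determined by a multiplicity function on the fibre product.
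\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the domain of definition and the functorial properties of Putnam's homology theory for Smale spaces \cite{put}. The groups $H^s_N(X,\phi)$ are defined whenever $(X,\phi)$ has an s/u-bijective pair. Using his lifting theorem \cite{lift}, Putnam showed that a pair exists when $(X,\phi)$ is non-wandering \cite[Theorem 2.6.3]{put}. The theory is covariant for s-bijective factor maps and contravariant for u-bijective ones.

The two kinds of functoriality meet in a commutative square
\begin{equation}\label{square}
\begin{CD}
(X,\phi) @>\eta_1>> (X_1,\phi_1)\\
@V\eta_2VV @VV\pi_1V\\
(X_2,\phi_2) @>>\pi_2> (X_0,\phi_0)
\end{CD}
\end{equation}
with $\eta_1,\pi_2$ s-bijective and $\eta_2,\pi_1$ u-bijective. Deeley, Killough and Whittaker \cite[Theorem 5.1]{DKW} proved the Pullback Lemma $\eta_1^s\circ\eta_2^{s*}=\pi_1^{s*}\circ\pi_2^s$ under three hypotheses: the spaces are non-wandering, the maps are onto, and the induced map $\theta$ from $X$ to the fibre product $P=X_2\times_{X_0}X_1$ is a conjugacy. We remove all three.

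The first is the serious one, since without it the groups were not known to exist. Later work assumes either that a pair is given, as in \cite{DKW2}, or that the space is non-wandering, as in Proietti and Yamashita's identification of $H^s_*$ with groupoid homology \cite{PY}. Yet wandering Smale spaces arise naturally. Every locally maximal hyperbolic set is a Smale space, whatever its recurrence properties, and fibre products of non-wandering Smale spaces may be wandering.

Our first main result, Theorem \ref{exist}, is that \emph{every Smale space has an s/u-bijective pair}. The construction is direct and uses neither Markov partitions nor \cite{lift}. It starts from the pseudo-orbits in a finite net, as in Bowen's construction of symbolic dynamics \cite{Bow}, and makes them deterministic by passing to subsets of the net. Subset constructions are familiar from Krieger's covers of sofic shifts \cite{Kri2}, and a relative appears in Fisher's resolving extensions of finitely presented systems \cite{Fis}. The point here is to obtain a map that is onto on each stable set, as well as one-to-one, without appealing to recurrence.

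Our second main result, Theorem \ref{main}, applies to every square \eqref{square}. The number of preimages under $\theta$ is locally constant on $P$. If $P_k$ is the set where it equals $k$, and $p_i:P\to X_i$ are the projections, then
\[
\eta_1^s\circ\eta_2^{s*}-\pi_1^{s*}\circ\pi_2^s=\sum_{k\ge0}(k-1)\,(p_1|_{P_k})^s\circ(p_2|_{P_k})^{s*}.
\]
For non-wandering spaces, factor maps and $P=P_k$ with $k\geq 1$, this follows from \cite{DKW} together with the formula for $k$-to-one maps in \cite[Section 2.4]{DKW2}.

The paper is organized as follows. Section \ref{prelim} collects background, and Section \ref{existence} constructs s/u-bijective pairs. Section \ref{naturality} defines the maps induced by arbitrary s-bijective and u-bijective maps, and Section \ref{pullback} proves the pullback formula. Section \ref{companions} gives the version for $H^u_*$ and, when $\theta$ is a conjugacy, a version for $C^*$-algebras. Section \ref{examples} contains examples, one of which shows that the Pullback Lemma can hold when $\theta$ is neither one-to-one nor onto.

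\section{Preliminaries}\label{prelim}

Our reference is \cite{put}. None of the results quoted in this section has a recurrence hypothesis. We often omit the dynamics from the notation, and we allow the empty Smale space, whose homology is zero.

\subsection{Smale spaces}

\begin{definition}[\cite{Rue}, {\cite[Section 2.1]{put}}]
A \emph{Smale space} is a compact metric space $(X,d)$ with a homeomorphism $\phi$, constants $\ep_X>0$ and $0<\lambda<1$, and a continuous map $(x,y)\mapsto[x,y]\in X$, defined for $d(x,y)\le\ep_X$, such that
\[
[x,x]=x,\qquad [x,[y,z]]=[x,z],\qquad [[x,y],z]=[x,z],\qquad \phi[x,y]=[\phi x,\phi y]
\]
whenever both sides are defined, and
\[
[x,y]=y\ \Rightarrow\ d(\phi x,\phi y)\le\lambda d(x,y),\qquad
[x,y]=x\ \Rightarrow\ d(\phi^{-1}x,\phi^{-1}y)\le\lambda d(x,y).
\]
\end{definition}

We write $x\sim_s y$ (respectively $x\sim_u y$) if $d(\phi^nx,\phi^ny)\to0$ as $n\to+\infty$ (respectively $n\to-\infty$). The equivalence classes are the stable sets $X^s(x)$ and the unstable sets $X^u(x)$. They carry locally compact Hausdorff topologies, in which the local sets
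\[
X^s(x,\ep)=\{y\mid d(x,y)\le\ep,\ [x,y]=y\},\qquad X^u(x,\ep)=\{y\mid d(x,y)\le\ep,\ [x,y]=x\}
\]
form neighbourhood bases at $x$. The bracket identifies a neighbourhood of $x$ in $X$ with a product of neighbourhoods of $x$ in $X^u(x)$ and $X^s(x)$.

A homeomorphism $\phi$ is \emph{expansive}, with constant $\kappa>0$, if $\sup_{n\in\Z}d(\phi^nx,\phi^ny)\le\kappa$ implies $x=y$. It has the \emph{shadowing property} if for each $\tau>0$ there is $\tau'>0$ such that, whenever $d(\phi x_n,x_{n+1})\le\tau'$ for all $n\in\Z$, some $x$ satisfies $d(\phi^nx,x_n)\le\tau$ for all $n$.

\begin{thm}[see \cite{Omb}]\label{criterion}
A homeomorphism of a compact metric space is a Smale space for some compatible metric if and only if it is expansive and has the shadowing property.
\end{thm}

\subsection{Maps on Smale spaces}

A \emph{map} is a continuous function that intertwines the dynamics, and a \emph{factor map} is a map that is onto. A map is \emph{s-bijective} (\emph{u-bijective}) if it takes each stable (unstable) set bijectively onto a stable (unstable) set. We do not require such maps to be onto. The quoted results that are stated for factor maps extend to them: replace $f:X\to X'$ by $f\sqcup\id:X\sqcup X'\to X'$ and restrict to $X$.

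\begin{prop}[{\cite[Sections 2.3--2.5]{put}}]\label{facts}
Consider maps between Smale spaces.
\begin{enumerate}
\item A map commutes with the bracket of sufficiently close points.
\item The fibre product $A\times_XB$ of maps $A\to X$ and $B\to X$ is a Smale space.
\item An s-bijective map is a homeomorphism on each stable set, and a u-bijective map is a homeomorphism on each unstable set.
\item Under a u-bijective map, the preimage of a stable set is a finite union of stable sets, on each of which the map is continuous and proper.
\end{enumerate}
\end{prop}

Stable and unstable equivalence in a fibre product are coordinatewise. Hence, if $A\to X$ is s-bijective, u-bijective or onto, then so is its pullback $A\times_XB\to B$. Also, if $g$ and $g\circ f$ are both s-bijective or both u-bijective, then so is $f$. We use these observations freely.

\begin{definition}[{\cite[Definition 2.6.2]{put}}]
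An \emph{s-cover} of $X$ is an s-bijective factor map $Y\to X$ from a Smale space with totally disconnected unstable sets. A \emph{u-cover} is a u-bijective factor map $Z\to X$ from a Smale space with totally disconnected stable sets. An \emph{s/u-bijective pair} $(Y,Z)$ consists of one of each.
\end{definition}

A fibre product over $X$ of two s-covers is an s-cover, and likewise for u-covers.

\subsection{Putnam's homology theory}

Let $\Sigma$ be a shift of finite type. Let $\mathcal F(\Sigma)$ be the group of functions $\Sigma\to\Z$ generated by the indicator functions $1_E$ of compact open subsets $E$ of stable sets. Krieger's dimension group $D^s(\Sigma)$ is the quotient of $\mathcal F(\Sigma)$ that identifies $1_E$ with $1_{E'}$ when $E$ and $E'$ are equivalent under the bracket and the shift \cite{Kri}, \cite[Section 3.3]{put}. By \cite[Theorems 3.4.1 and 3.5.1]{put}, an s-bijective map $f$ and a u-bijective map $h$ between shifts of finite type induce homomorphisms
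\begin{equation}\label{induced}
f^s[\xi]=\Big[x'\mapsto\sum_{f(x)=x'}\xi(x)\Big],\qquad h^{s*}[\xi]=[\xi\circ h].
\end{equation}
On indicator functions these are the usual formulas $E\mapsto f(E)$ and $E\mapsto h^{-1}(E)$.

Let $(Y,Z)$ be an s/u-bijective pair for $X$. Write $Y^{(L)}$ and $Z^{(M)}$ for the $(L+1)$-fold and $(M+1)$-fold fibre powers over $X$. Then $\Sigma_{L,M}(Y,Z)=Y^{(L)}\times_XZ^{(M)}$ is a shift of finite type. The maps $\delta_{l,}$ deleting a $Y$-coordinate are s-bijective, and the maps $\delta_{,m}$ deleting a $Z$-coordinate are u-bijective \cite[Theorems 2.6.6 and 2.6.13]{put}. The groups $D^s(\Sigma_{L,M})$ form a double complex with differential
\[
\sum_{l=0}^L(-1)^l\delta_{l,}^s+\sum_{m=0}^{M+1}(-1)^{L+m}\delta_{,m}^{s*},
\]
and $S_{L+1}\times S_{M+1}$ acts on them by permuting coordinates. Let $\mathcal A$ be the subgroup of elements alternating under $S_{M+1}$. Let $\mathcal B$ be the subgroup generated by the elements fixed by some transposition in $S_{L+1}$ and the elements $a-\sgn(t)t(a)$ with $t\in S_{L+1}$. The groups $\mathcal A/(\mathcal A\cap\mathcal B)$ form Putnam's complex $C^s_{\mathcal Q,\mathcal A}$ \cite[Section 5.1]{put}. We denote it by $C(Y,Z)$, and its homology in degree $N=L-M$ by $H_N(Y,Z)$. Homomorphisms of the groups $D^s(\Sigma_{L,M})$ that commute with each $\delta_{l,}^s$, each $\delta_{,m}^{s*}$ and the permutations induce a chain map of these complexes.

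\section{Existence of s/u-bijective pairs}\label{existence}

\begin{thm}\label{exist}
Every Smale space has an s/u-bijective pair.
\end{thm}

It suffices to construct an s-cover, since the same construction applied to $\phi^{-1}$ gives a u-cover. We first build a compact space of states, each consisting of a point of $X$ and a set of nearby points from a finite net. The state at one time determines the state at the previous time, by a rule that is insensitive to small errors. The s-cover is the space of bi-infinite sequences obeying this rule.

Fix a nonempty Smale space $(X,\phi)$. Choose $0<\ep\le\ep_X/2$ such that, whenever $d(x,p)\le\ep$, the points $x,p,[x,p],[p,x]$ are within $\ep_X$ of one another, and so are their images under $\phi$ and under $\phi^{-1}$. On the compact set $\Delta=\{(x,p)\mid d(x,p)\le\ep\}$ define continuous functions
\[
s(x,p)=d([p,x],p),\qquad u(x,p)=d([x,p],p).
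\]
They measure the stable and unstable coordinates of $x$ in the chart centred at $p$. Whenever the arguments lie in $\Delta$, the axioms give
\begin{gather}
s(\phi x,\phi p)\le\lambda s(x,p),\qquad u(x,p)\le\lambda u(\phi x,\phi p),\label{hyp}\\
s(x,p)=s(x',p)\quad\text{if }[x,x']=x.\label{sconst}
\end{gather}
Since $x=[[x,p],[p,x]]$, the functions $s$ and $u$ vanish together only on the diagonal. By compactness we may therefore make the following choices, in order.
\begin{enumerate}
\item[(a)] Choose $0<\ep'\le\ep/3$ such that $d(x,y)\le3\ep'$ implies $d(\phi^{\pm1}x,\phi^{\pm1}y)\le\ep$.
\item[(b)] Choose $r>0$ such that $d(x,p)\le\ep'$ whenever $(x,p)\in\Delta$ and $s(x,p),u(x,p)\le r$. Put $c=(1-\lambda)r/2$, so that $\lambda r+c=r-c$.
\item[(c)] Choose $0<\delta\le\ep'$ such that $s$ and $u$ each change by at most $c$ between points of $\Delta$ whose coordinates are within $\delta$. Put $\rho=\min\{\delta/4,r/2\}$.
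\item[(d)] Choose an expansiveness constant $0<\kappa\le\min\{\delta,c\}$ such that $s$ changes by at most $\rho$ between points of $\Delta$ whose coordinates are within $\kappa$, and such that $d(x,y)\le\kappa$ implies $d(\phi x,\phi y)\le\delta/2$.
\item[(e)] Choose a finite set $F\subset X$ such that every point of $X$ is within $\kappa$ of a point of $F$.
\end{enumerate}
For $p,q\in F$, call $p$ a \emph{parent} of $q$ if $d(\phi q,p)\le\delta$.

\begin{definition}
A \emph{state} is a pair $k=(x,A)$, with $x\in X$ and $A\subset F$, such that
\begin{enumerate}
\item[(K1)] $(x,p)\in\Delta$, $u(x,p)\le r$ and $s(x,p)<r$ for every $p\in A$;
\item[(K2)] $s(x,p)\le\rho$ for some $p\in A$.
\end{enumerate}
Its \emph{base point} is $b(k)=x$. Its \emph{weight} $w_k:F\to[0,r]$ equals $r-s(x,p)$ at $p\in A$ and vanishes off $A$. We give the set $K$ of states the metric
\[
D(k,l)=\max\Big\{d(b(k),b(l)),\ \max_{p\in F}|w_k(p)-w_l(p)|\Big\}.
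\]
\end{definition}

The set $A$ is recovered as $\{w_k>0\}$. Thus $K$ is identified with the set of $(x,w)\in X\times[0,r]^F$ such that $\max w\ge r-\rho$ and, for each $p\in F$, either $w(p)=0$, or else $(x,p)\in\Delta$, $u(x,p)\le r$ and $w(p)=r-s(x,p)$. These conditions are closed, so $K$ is compact. The function $b:K\to X$ is onto, because $(x,\{p\})$ is a state whenever $p\in F$ and $d(x,p)\le\kappa$.

Let $k=(x,A)$ be a state and let $d(x,x')\le\kappa$. If $q$ has a parent $p\in A$, then $d(x',\phi q)\le\kappa+\ep'+\delta\le3\ep'$ by (b). So $(x',\phi q)$ and $(\phi^{-1}x',q)$ lie in $\Delta$, and we may define
\[
g(k,x')=(\phi^{-1}x',A'),\qquad A'=\{q\in F\mid q\text{ has a parent in }A\text{ and }s(\phi^{-1}x',q)<r\}.
\]

\begin{lemma}\label{rule}
The function $g$ has the following properties.
\begin{enumerate}
\item $g(k,x')$ is a state.
\item If $D(k,l)\le\kappa$ and $x'$ is within $\kappa$ of both $b(k)$ and $b(l)$, then $g(k,x')=g(l,x')$.
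\item There is a nondecreasing function $\omega$, with $\omega(t)\to0$ as $t\to0$, such that
\[
D(g(k,x'),g(k,x''))\le\omega(d(x',x''))
\]
for every state $k$ and all $x',x''$ within $\kappa$ of $b(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=(x,A)$, and let $q\in A'$ have the parent $p\in A$. The coordinates of $(x,p)$ and $(x',\phi q)$ are within $\delta$. By (c) and \eqref{hyp},
\begin{gather}
u(\phi^{-1}x',q)\le\lambda u(x',\phi q)\le\lambda(r+c)<r,\label{uest}\\
s(x,p)\le s(x',\phi q)+c\le\lambda s(\phi^{-1}x',q)+c<r-c.\label{sest}
\end{gather}

(1) Condition (K1) follows from \eqref{uest}. For (K2), take $p\in A$ with $s(x,p)\le\rho$, so that $s(x',p)\le2\rho$ by (d). Put
\[
z=\phi^{-1}[p,x']=[\phi^{-1}p,\phi^{-1}x'].
\]
Then $d(\phi z,p)=s(x',p)\le\delta/2$. In particular $d(x',\phi z)\le3\ep'$, so $(\phi^{-1}x',z)\in\Delta$. Since $[z,\phi^{-1}x']=z$, we have $s(\phi^{-1}x',z)=0$. Choose $q\in F$ within $\kappa$ of $z$. By (d), we get $d(\phi q,p)\le\delta$ and $s(\phi^{-1}x',q)\le\rho<r$. Hence $q\in A'$, and (K2) holds.

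(2) If $q\in A'$ has the parent $p\in A$, then $w_k(p)>c\ge\kappa$ by \eqref{sest}. So $w_l(p)>0$, that is, $p$ belongs to the set of the state $l$. Hence $q$ belongs to the set of $g(l,x')$. The reverse inclusion follows by symmetry.

(3) The weight of $g(k,x')$ at $q$ is $\max\{0,r-s(\phi^{-1}x',q)\}$ if $q$ has a parent in $A$, and is zero otherwise. The claim follows from the uniform continuity of $s$ and $\phi^{-1}$.
\end{proof}

Define $\Gamma:K\to K$ by $\Gamma(k)=g(k,b(k))$, so that $b\circ\Gamma=\phi^{-1}\circ b$. If $D(k,l)\le\kappa$, then $\Gamma(l)=g(k,b(l))$ by Lemma \ref{rule}(2). Thus $\Gamma$ is continuous by Lemma \ref{rule}(3). Let
\[
Y=\{(k_n)_{n\in\Z}\in K^\Z\mid\Gamma(k_{n+1})=k_n\text{ for all }n\},\qquad
d_Y((k_n),(l_n))=\sum_{n\in\Z}2^{-|n|}D(k_n,l_n).
\]
This is a compact metric space. Let $\psi$ be the left shift on $Y$, and put $\pi_s((k_n))=b(k_0)$. Then $\pi_s\circ\psi=\phi\circ\pi_s$.

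The map $\pi_s$ is onto. Indeed, given $x$ and $N$, choose states $k_n$ over $\phi^nx$ for $n\ge N$, and put $k_n=\Gamma^{N-n}(k_N)$ for $n<N$. Any limit point in $K^\Z$ of these sequences, as $N\to\infty$, lies in $\pi_s^{-1}\{x\}$.

\begin{lemma}\label{lifting}
The map $\pi_s$ has the following lifting properties.
\begin{enumerate}
\item If $(k_n),(l_n)\in Y$ have the same image under $\pi_s$, and $D(k_n,l_n)\le\kappa$ for arbitrarily large positive $n$, then $(k_n)=(l_n)$.
\item Let $\tau>0$ satisfy $\tau+\omega(\tau)\le\kappa$, and let $N\in\Z\cup\{-\infty\}$. Suppose that $x\in X$ and states $k_n$ satisfy
\[
D(\Gamma(k_{n+1}),k_n)\le\tau,\qquad d(\phi^nx,b(k_n))\le\tau\qquad(n\ge N).
\]
Then there is $(l_n)\in\pi_s^{-1}\{x\}$ with
\[
D(l_n,\Gamma(k_{n+1}))\le\omega\big(d(\phi^{n+1}x,b(k_{n+1}))\big)\qquad(n\ge N).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $b(k_n)=b(l_n)$ for all $n$. If $D(k_n,l_n)\le\kappa$, then $\Gamma(k_n)=\Gamma(l_n)$ by Lemma \ref{rule}(2), so $k_j=l_j$ for all $j<n$.

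(2) For $n\ge N$ put $l_n=g(k_{n+1},\phi^{n+1}x)$, a state over $\phi^nx$. The stated estimate is Lemma \ref{rule}(3). It gives $D(l_n,k_n)\le\omega(\tau)+\tau\le\kappa$. So for $n>N$, Lemma \ref{rule}(2) yields
\[
\Gamma(l_n)=g(l_n,\phi^nx)=g(k_n,\phi^nx)=l_{n-1}.
\]
If $N$ is finite, put $l_n=\Gamma^{N-n}(l_N)$ for $n<N$.
\end{proof}

\begin{lemma}\label{smale}
The system $(Y,\psi)$ is a Smale space for some compatible metric, and $\pi_s$ is s-bijective.
\end{lemma}

\begin{proof}
We check the conditions of Theorem \ref{criterion}. If the orbits of $(k_n)$ and $(l_n)$ stay within $\kappa$, then $D(k_n,l_n)\le\kappa$ for all $n$. The two points have the same image by the expansiveness of $\phi$, so they are equal by Lemma \ref{lifting}(1). Thus $\psi$ is expansive.

For shadowing, fix $\tau>0$ with $\tau+\omega(\tau)\le\kappa$. Choose $0<\tau'\le\tau/2$ as in the shadowing property of $\phi$. Let $y^j=(y^j_i)_{i\in\Z}\in Y$ satisfy $d_Y(\psi y^j,y^{j+1})\le\tau'$ for all $j\in\Z$, and put $k_j=y^j_0$. We have $D(y^j_{i+1},y^{j+1}_i)\le2^{|i|}\tau'$ for all $i,j$. Taking $i=-1$, and then summing along diagonals, gives
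\[
D(\Gamma(k_{j+1}),k_j)\le2\tau'\le\tau,\qquad D(y^j_i,k_{j+i})\le2^{|i|+1}\tau'.
\]
Taking $i=0$ gives $d(\phi b(k_j),b(k_{j+1}))\le\tau'$, so some $x\in X$ satisfies $d(\phi^jx,b(k_j))\le\tau$ for all $j$. Lemma \ref{lifting}(2), with $N=-\infty$, now provides $y=(l_n)\in Y$ with
\[
D(l_{j+i},y^j_i)\le\omega(\tau)+\tau+2^{|i|}\tau\qquad(i,j\in\Z).
\]
Since $D$ is bounded, $\sup_jd_Y(\psi^jy,y^j)$ is at most a quantity that depends only on $\tau$ and tends to zero with $\tau$. Thus $\psi$ has the shadowing property.

Two points $(k_n),(l_n)$ of $Y$ are stably equivalent exactly when $D(k_n,l_n)\to0$ as $n\to+\infty$. So $\pi_s$ is one-to-one on stable sets by Lemma \ref{lifting}(1). Finally, let $y=(k_n)\in Y$ and $x\sim_s\pi_s(y)$. Lemma \ref{lifting}(2) applies for large $N$, and gives $(l_n)\in\pi_s^{-1}\{x\}$ with $D(l_n,k_n)\to0$. Hence $\pi_s$ maps $Y^s(y)$ onto $X^s(\pi_s(y))$.
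\end{proof}

\begin{lemma}\label{disconnected}
The unstable sets of $Y$ are totally disconnected.
\end{lemma}

\begin{proof}
The unstable sets are locally compact and Hausdorff. So it suffices to show that a nonempty connected subset $C$ of a sufficiently small local unstable set is a point. Put $C_n=\phi^n\pi_s(C)$. We claim that for every $n\ge0$,
\begin{equation}\label{claim}
d(x,x')\le\ep\quad\text{and}\quad[x,x']=x\qquad\text{for all }x,x'\in C_n.
\end{equation}
For $n=0$ this follows from Proposition \ref{facts}(1).

Suppose that \eqref{claim} holds for $n$, and fix $p\in F$. By \eqref{sconst}, $s(x,p)$ has the same value for all $x\in C_n$ with $(x,p)\in\Delta$. So the continuous function $(k_j)\mapsto w_{k_n}(p)$ takes at most two values on $C$, and is therefore constant. Thus the whole weight $w_{k_n}$ is constant on $C$. It is positive at some $p\in F$, and by (b) every point of $C_n$ is within $\ep'$ of this $p$. By (a), $C_{n+1}$ has diameter at most $\ep$. Since $\phi$ commutes with the bracket, \eqref{claim} holds for $n+1$.

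The contraction axiom now shows that $C_0$ has diameter at most $\lambda^n\ep$ for every $n$, so $C_0$ is a point. Hence the base point and the weight of $k_n$ are both constant on $C$ for every $n\ge0$. These coordinates determine the others, so $C$ is a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
The map $\pi_s$ is onto, so by Lemmas \ref{smale} and \ref{disconnected} it is an s-cover. Applying the construction to $(X,\phi^{-1})$ and inverting the dynamics gives a u-cover.
\end{proof}

\section{Naturality of the homology theory}\label{naturality}

We now extend the functoriality results of \cite[Section 5.4]{put} and \cite[Section 4]{DKW}.

\begin{thm}\label{functor}
The groups $H^s_N(X)$ are defined for every Smale space $X$. Every s-bijective map $f:X\to X'$ induces $f^s:H^s_N(X)\to H^s_N(X')$, and every u-bijective map $h:X\to X'$ induces $h^{s*}:H^s_N(X')\to H^s_N(X)$. These assignments are functorial, and they agree with those of \cite{DKW} for factor maps between non-wandering Smale spaces.
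\end{thm}

We begin with \cite[Theorem 3.5.11]{put}, which we need for shifts that may be wandering.

\begin{lemma}\label{sft}
Suppose that the spaces in \eqref{square} are shifts of finite type and that $\theta$ is a conjugacy. Then $\eta_1^s\circ\eta_2^{s*}=\pi_1^{s*}\circ\pi_2^s$ on $D^s(X_2)$.
\end{lemma}

\begin{proof}
The map $\eta_2$ takes $\eta_1^{-1}\{x_1\}$ bijectively onto $\pi_2^{-1}\{\pi_1(x_1)\}$. By \eqref{induced}, both sides therefore send $[\xi]$ to the class of $x_1\mapsto\sum_{\pi_2(x_2)=\pi_1(x_1)}\xi(x_2)$.
\end{proof}

We apply the lemma to pullback squares of the form
\begin{equation}\label{product}
\begin{CD}
A\times_{W}B @>>> A'\times_{W}B\\
@VVV @VVV\\
A\times_{W}B' @>>> A'\times_{W}B',
\end{CD}
\end{equation}
where $A\to A'$ is s-bijective, $B\to B'$ is u-bijective, and both are maps over a Smale space $W$.

Let $f:X\to X'$ be s-bijective. If $Z'$ is a u-cover of $X'$, then $f^\#Z'=X\times_{X'}Z'$ is a u-cover of $X$. Indeed, its projection to $Z'$ is s-bijective, so its stable sets are homeomorphic to those of $Z'$.

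A \emph{lift} of $f$ is a map $\alpha:Y\to Y'$ over $f$, from an s-cover of $X$ to an s-cover of $X'$. Lifts exist for any prescribed $Y'$: take an s-cover $\tilde Y$ of $X$, by Theorem \ref{exist}, and project $Y=\tilde Y\times_{X'}Y'$ to $Y'$. A lift induces s-bijective maps $Y^{(L)}\to Y'^{(L)}$, since both spaces are s-bijective over $X'$. It therefore induces s-bijective maps
\[
\Sigma_{L,M}(Y,f^\#Z')=Y^{(L)}\times_{X'}Z'^{(M)}\longrightarrow Y'^{(L)}\times_{X'}Z'^{(M)}=\Sigma_{L,M}(Y',Z').
\]
These commute with the permutations and with each $\delta_{l,}$. With each $\delta_{,m}$ they form a square \eqref{product}. By Lemma \ref{sft} we obtain a chain map
\[
\alpha_*:C(Y,f^\#Z')\to C(Y',Z').
\]

Symmetrically, let $h:X\to X'$ be u-bijective. An s-cover $Y'$ of $X'$ pulls back to an s-cover $h^\#Y'$ of $X$. A \emph{lift} of $h$ is a map $\beta:Z\to Z'$ of u-covers over $h$, and it gives a chain map
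\[
\beta^*:C(Y',Z')\to C(h^\#Y',Z).
\]
By \eqref{induced}, both constructions respect composition of lifts.

\begin{lemma}\label{chain}
Let $f:X_2\to X_0$ be s-bijective with lift $\alpha:Y_2\to Y_0$, and let $h:X_1\to X_0$ be u-bijective with lift $\beta:Z_1\to Z_0$. Let $p_i:X_2\times_{X_0}X_1\to X_i$ be the projections. Then $p_1$ and $p_2$ have lifts $\hat\alpha$ and $\hat\beta$ for which the following diagram commutes:
\[
\begin{CD}
C(Y_2,f^\#Z_0) @>\hat\beta^*>> C(p_2^\#Y_2,p_1^\#Z_1)\\
@V\alpha_*VV @VV\hat\alpha_*V\\
C(Y_0,Z_0) @>>\beta^*> C(h^\#Y_0,Z_1).
\end{CD}
\]
\end{lemma}

\begin{proof}
We have $p_2^\#Y_2=Y_2\times_{X_0}X_1$ and $p_1^\#Z_1=X_2\times_{X_0}Z_1$. Put $\hat\alpha=\alpha\times\id$ and $\hat\beta=\id\times\beta$. In bidegree $(L,M)$ the four shifts of finite type are
\[
Y_i^{(L)}\times_{X_0}Z_j^{(M)},\qquad i\in\{0,2\},\ j\in\{0,1\},
\]
where the fibre powers are taken over $X_i$ and $X_j$. They form a square \eqref{product}, so Lemma \ref{sft} applies.
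\end{proof}

We use Putnam's theorem on the independence of the pair, which applies to every Smale space that has a pair, in the following form.

\begin{thm}[{\cite[Theorem 5.5.1 and its proof]{put}}]\label{indep}
Let $Y,Y'$ be s-covers and $Z,Z'$ be u-covers of a Smale space $X$. The coordinate projections induce isomorphisms
\[
H_N(Y\times_XY',Z)\to H_N(Y,Z)\quad\text{and}\quad H_N(Y,Z)\to H_N(Y,Z\times_XZ').
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{functor}]
Let $q,q'$ be the projections of $Y\times_XY'$, and put $\Theta_{Y',Y}=q'_*\circ q_*^{-1}$. If $\alpha:Y\to Y'$ lifts the identity, then its graph $\gamma:Y\to Y\times_XY'$ satisfies $q\gamma=\id$ and $q'\gamma=\alpha$. Hence $\alpha_*=\Theta_{Y',Y}$ on homology, and in particular $\alpha_*$ is an isomorphism. Comparing with a triple fibre product gives $\Theta_{Y'',Y'}\circ\Theta_{Y',Y}=\Theta_{Y'',Y}$. The same argument applies to u-covers, and the two families of isomorphisms commute by Lemma \ref{chain} with $f=h=\id$. So all the groups $H_N(Y,Z)$ are coherently identified with one group $H^s_N(X)$, on which every lift of the identity acts as the identity. By Theorem \ref{exist}, this defines $H^s_N(X)$ for every $X$.

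Given an s-bijective map $f:X\to X'$, choose a lift $\alpha$ and a u-cover $Z'$ of $X'$, and let $f^s$ be induced by $\alpha_*$. This does not depend on $Z'$, by Lemma \ref{chain} with $h=\id$ applied to the projections from the fibre product of two u-covers. If $\alpha_i:Y_i\to Y_i'$, $i=1,2$, are two lifts, then
\[
\alpha_1\times\alpha_2:Y_1\times_XY_2\to Y_1'\times_{X'}Y_2'
\]
is a third, and the projections intertwine it with each $\alpha_i$. So $f^s$ does not depend on the lift either. Composable maps have composable lifts, because the target of a lift may be prescribed. Therefore $(f'\circ f)^s=f'^s\circ f^s$.

The definition of $h^{s*}$ and the proofs of its properties are obtained by exchanging the roles of the two covers. Finally, the data used in \cite[Theorem 4.1]{DKW} consist of a lift on one side of the pair and a pulled-back cover on the other. So the induced maps there are the ones just defined.
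\end{proof}

\section{The pullback formula}\label{pullback}

\begin{thm}\label{main}
Let \eqref{square} be a commutative square of Smale spaces, with $\eta_1,\pi_2$ s-bijective and $\eta_2,\pi_1$ u-bijective. Let $P=X_2\times_{X_0}X_1$, with projections $p_i:P\to X_i$, and let $\theta=(\eta_2,\eta_1):X\to P$. Then the sets
\[
P_k=\{p\in P\mid\#\theta^{-1}\{p\}=k\},\qquad k=0,1,2,\dots,
\]
form a finite partition of $P$ into clopen invariant sets. For every $N\in\Z$, the maps
\[
c_k=(p_1|_{P_k})^s\circ(p_2|_{P_k})^{s*}:H^s_N(X_2)\to H^s_N(X_1)
\]
satisfy
\[
\eta_1^s\circ\eta_2^{s*}=\sum_kk\,c_k\qquad\text{and}\qquad\pi_1^{s*}\circ\pi_2^s=\sum_kc_k.
\]
In particular, $\eta_1^s\circ\eta_2^{s*}=\pi_1^{s*}\circ\pi_2^s$ whenever $\theta$ is a conjugacy.
\end{thm}

Lemma \ref{chain} handles the fibre product itself. The contribution of $\theta$ comes from the next lemma.

\begin{lemma}\label{cover}
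Let $\theta:X\to P$ be a map of Smale spaces that is both s-bijective and u-bijective. Then $\nu(p)=\#\theta^{-1}\{p\}$ is finite, locally constant and invariant. For any s/u-bijective pair $(Y,Z)$ of $P$, the map $\theta^s\circ\theta^{s*}$ is induced by multiplying functions on $\Sigma_{L,M}(Y,Z)$ by the pullback of $\nu$.
\end{lemma}

\begin{proof}
By Proposition \ref{facts}(1), in local product coordinates $\theta$ is the product of its restrictions to a stable set and an unstable set. These are homeomorphisms by Proposition \ref{facts}(3). So $\theta$ is a local homeomorphism of compact Hausdorff spaces, and $\nu$ is finite and locally constant. It is invariant because $\theta$ intertwines two homeomorphisms.

The pair $(\theta^\#Y,\theta^\#Z)$ is an s/u-bijective pair for $X$, and the projections to $Y$ and $Z$ are lifts of $\theta$. So $\theta^s$ and $\theta^{s*}$ are both induced by the projections
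\[
\Sigma_{L,M}(\theta^\#Y,\theta^\#Z)=X\times_P\Sigma_{L,M}(Y,Z)\longrightarrow\Sigma_{L,M}(Y,Z).
\]
The fibre over a point lying above $p\in P$ has $\nu(p)$ elements. The claim now follows from \eqref{induced}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $p_1$ and $\eta_1=p_1\circ\theta$ are s-bijective, so is $\theta$. Since $p_2$ and $\eta_2=p_2\circ\theta$ are u-bijective, so is $\theta$. Lemma \ref{cover} then gives the assertion about the sets $P_k$.

Each inclusion $\iota_k:P_k\to P$ is s-bijective and u-bijective, and its multiplicity function is $1_{P_k}$. Applying Lemma \ref{cover} to $\theta$ and to each $\iota_k$, with the same pair for $P$, gives
\[
\theta^s\circ\theta^{s*}=\sum_kk\,\iota_k^s\circ\iota_k^{s*},\qquad\id=\sum_k\iota_k^s\circ\iota_k^{s*}.
\]
By Theorem \ref{functor}, we have $c_k=p_1^s\circ\iota_k^s\circ\iota_k^{s*}\circ p_2^{s*}$ and
\[
\eta_1^s\circ\eta_2^{s*}=p_1^s\circ\theta^s\circ\theta^{s*}\circ p_2^{s*}=\sum_kk\,c_k.
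\]
Finally, Lemma \ref{chain} with $f=\pi_2$ and $h=\pi_1$ gives $\pi_1^{s*}\circ\pi_2^s=p_1^s\circ p_2^{s*}=\sum_kc_k$.
\end{proof}

\begin{remark}
A correspondence in the sense of \cite{DKW2} is a diagram $X\leftarrow M\to X'$ with a u-bijective left leg and an s-bijective right leg, and correspondences are composed by fibre product. Theorems \ref{functor} and \ref{main} make $H^s_N$ a functor on correspondences between arbitrary Smale spaces, with legs that need not be onto.
\end{remark}

\section{Results for the unstable theory and the $C^*$-algebras}\label{companions}

Inverting the dynamics exchanges stable and unstable sets, and exchanges $H^s_*$ and $H^u_*$. Theorems \ref{functor} and \ref{main} therefore give the following.

\begin{thm}
The groups $H^u_N$ are defined for all Smale spaces. They are covariant for u-bijective maps and contravariant for s-bijective maps. In the setting of Theorem \ref{main},
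\[
\eta_2^u\circ\eta_1^{u*}-\pi_2^{u*}\circ\pi_1^u=\sum_k(k-1)\,(p_2|_{P_k})^u\circ(p_1|_{P_k})^{u*}.
\]
\end{thm}

The interaction of correspondences with $K$-theory is among the questions raised in \cite{DKW2}. We show that when $\theta$ is a conjugacy, the Pullback Lemma already holds for $*$-homomorphisms. For factor maps of irreducible Smale spaces, the homomorphisms below are due to Putnam \cite{funct}.

A \emph{transversal} $T$ for $X$ is a finite disjoint union of stable sets, with repetitions allowed, that meets every unstable set. The stable sets through a finite $\ep_X$-dense set give one. The relation
\[
R_T=\{(a,b)\in T\times T\mid a\sim_ub\}
\]
is an \'etale groupoid. A neighbourhood base at $(a,b)$ is given by the graphs of the local homeomorphism $z\mapsto\phi^n[\phi^{-n}b,\phi^{-n}z]$, for large $n$, over small neighbourhoods of $a$; see \cite{PS}. The Morita equivalence class of $C^*_r(R_T)$ does not depend on $T$, since this algebra is a full corner of $C^*_r(R_{T\sqcup T'})$. By Proposition \ref{facts}(1), maps of Smale spaces intertwine these local homeomorphisms.

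Let $f:X\to X'$ be s-bijective. Suppose that $T'$ contains a separate copy of the image of each stable set in $T$. Then $f$ identifies $T$ with a clopen subset of $T'$, and $R_T$ with an open subgroupoid of $R_{T'}$. Extension by zero gives $f_!:C^*_r(R_T)\to C^*_r(R_{T'})$.

Let $h:X\to X'$ be u-bijective, and let $T'$ be a transversal for $X'$. Then $T=X\times_{X'}T'$ is a transversal for $X$, and $T\to T'$ is proper, by Proposition \ref{facts}(4). The function $(a,b)\mapsto(a,(ha,hb))$ is a continuous bijection $R_T\to T\times_{T'}R_{T'}$. It is a homeomorphism, because both spaces are \'etale over $T$. Thus $h\times h$ is proper, and it maps each equivalence class bijectively onto an equivalence class. Consequently $\xi\mapsto\xi\circ(h\times h)$ preserves compact supports, convolution and the involution. Its composite with the regular representation at $a$ is equivalent to the regular representation at $h(a)$. So it extends to $h^*:C^*_r(R_{T'})\to C^*_r(R_T)$.

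\begin{thm}
In the setting of Theorem \ref{main}, suppose that $\theta$ is a conjugacy. Choose transversals $T_2$ for $X_2$ and $T_0$ for $X_0$ such that $(\pi_2)_!$ is defined, and put $T_1=X_1\times_{X_0}T_0$ and $T=X\times_{X_2}T_2$. Then
\[
(\eta_1)_!\circ\eta_2^*=\pi_1^*\circ(\pi_2)_!:C^*_r(R_{T_2})\to C^*_r(R_{T_1}).
\]
In particular, the same identity holds in $KK$-theory.
\end{thm}

\begin{proof}
Identify $X$ with $P$, and regard $T_2$ as a subset of $T_0$. Then $\eta_1$ identifies $T$ with $\pi_1^{-1}(T_2)\subset T_1$, and $\eta_2$ becomes the restriction of $\pi_1$. Two points of $P$ are unstably equivalent exactly when both of their coordinates are. So $R_T=(\pi_1\times\pi_1)^{-1}(R_{T_2})$ inside $R_{T_1}$. Both composites therefore send $\xi\in C_c(R_{T_2})$ to the function that equals $\xi\circ(\pi_1\times\pi_1)$ on $R_T$ and vanishes elsewhere.
\end{proof}

\section{Examples}\label{examples}

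The first example is a wandering Smale space of positive dimension, with natural maps that are not onto.

\begin{example}
Let $\mathbb T$ be the unit circle, and put
\[
J=(\mathbb T\times\{0\})\cup\{(z,2^{-n})\mid n\ge0,\ z^{2^n}=1\},\qquad f(z,t)=(z^2,\min\{2t,1\}).
\]
The function $f:J\to J$ is open and onto, and it expands small distances. Its inverse limit $X_0$ is therefore a Smale space \cite[Chapter 7]{Rue}. The non-wandering set consists of the dyadic solenoid $X_2$ and a fixed point $X_1$. The inclusion $\pi_2$ of $X_2$ is s-bijective, and the inclusion $\pi_1$ of $X_1$ is u-bijective. Their fibre product is empty, so $\pi_1^{s*}\circ\pi_2^s=0$.
\end{example}

Next we see how Theorem \ref{main} accounts for the two failures of the Pullback Lemma in \cite[Example 7.1]{DKW}.

\begin{example}\label{double}
Let $\Sigma=(\Z/2)^\Z$ and $\pi(x)_n=x_n+x_{n+1}$. The map $\pi:\Sigma\to\Sigma$ is two-to-one, s-bijective and u-bijective. Let $t$ be the involution that adds $1$ to every coordinate.

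If $\eta_1=\eta_2=\pi$ and $\pi_1=\pi_2=\id$, then $P=P_2$, and the theorem gives $\pi^s\circ\pi^{s*}=2$. If instead $\eta_1=\eta_2=\id$ and $\pi_1=\pi_2=\pi$, then $P_1$ is the diagonal and $P_0$ is the graph of $t$. The theorem gives $\pi^{s*}\circ\pi^s=\id+t^s$.
\end{example}

For shifts of finite type, such failures are unavoidable when all the coefficients $k-1$ have the same sign.

\begin{prop}\label{converse}
Suppose that the spaces in Theorem \ref{main} are shifts of finite type, and that $\theta$ is one-to-one or onto. Then $\eta_1^s\circ\eta_2^{s*}=\pi_1^{s*}\circ\pi_2^s$ if and only if $\theta$ is a conjugacy.
\end{prop}

\begin{proof}
One direction is Theorem \ref{main}. For the other, let $\nu(p)=\#\theta^{-1}\{p\}$, and suppose that $\nu(x_2,x_1)\ne1$ at some point of $P$. Let $E$ be a compact open neighbourhood of $x_2$ in its stable set. The difference of the two maps sends $[1_E]\in D^s(X_2)=H^s_0(X_2)$ to the class of
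\[
x\mapsto\sum_{\pi_2(x')=\pi_1(x)}(\nu(x',x)-1)1_E(x').
\]
By hypothesis $\nu-1$ does not change sign, so this function is nonzero and does not change sign. Present $X_1$ by a graph with no sources or sinks, and write $D^s(X_1)$ as the inductive limit along its adjacency matrix \cite[Section 3.3]{put}. Up to sign, the class above is represented by a nonzero nonnegative vector. No power of the matrix annihilates such a vector, so the class is nonzero.
\end{proof}

Our last example shows that the hypothesis on $\theta$ in Proposition \ref{converse} cannot be dropped.

\begin{example}
Let all four maps in \eqref{square} be the map $\pi$ of Example \ref{double}. Then $P_2$ is the diagonal and $P_0$ is the graph of $t$, so $\theta$ is neither one-to-one nor onto. Nevertheless $\pi^s\circ\pi^{s*}=\pi^{s*}\circ\pi^s$, because any two endomorphisms of $D^s(\Sigma)\cong\Z[1/2]$ commute. Here the terms $c_2$ and $-c_0$ in the pullback formula cancel.
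\end{example}

\end{document}
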